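\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{cite}
\usepackage{bm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\gd}{\mathfrak{g}}
\newcommand{\sg}{\sqrt{-g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Det}{\operatorname{Det}}

\begin{document}
\title{\textbf{Gravitational waves in $f(Q)$ non-metric gravity on generic backgrounds: polarizations and Hadamard instability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the gravitational waves of $f(Q)$ gravity on vacuum backgrounds without any symmetry, perturbing both the metric and the connection. The characteristic polynomial is $(k^2)^5\cS(k)$, where $\cS$ is an explicit sextic that does not depend on $f$. Five modes are luminal, and at leading order they produce only the plus and cross tidal fields. The other three have the polarization tensor $k_\alpha L^\alpha{}_{\mu\nu}$, with $L$ the background disformation. All six polarizations of a metric theory occur, on exact backgrounds arbitrarily close to Minkowski spacetime. Our main result is that these three modes make the Cauchy problem ill-posed. On a generic background with timelike $dQ$, this happens on the slices of constant $Q$ and on all nearby slices. If the level sets of $Q$ are affinely convex, it happens on every spacelike slice. We construct exact localized perturbations whose growth rate is proportional to the wave number, and we show that they are tangent to exact nonlinear solutions. The sextic vanishes identically on the Minkowski and Friedmann backgrounds, which is why perturbation theory there does not reveal these features.
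\end{abstract}

\section{Introduction}
General Relativity (GR) has two radiative degrees of freedom and a well-posed initial value problem. It can be written in terms of the non-metricity scalar $Q$ of a flat, torsion-free connection, and replacing $Q$ by a nonlinear function gives $f(Q)$ gravity~\cite{BHK}. Capozziello and Capriolo~\cite{CC} proved that, around Minkowski spacetime with vanishing non-metricity, this theory propagates only the plus and cross modes, whatever the gauge. See also~\cite{CCN,Pol}. On that background, however, the nonlinear part of $f$ drops out of the linearized equations, and the remaining modes are strongly coupled~\cite{BHKP}.

The number of these modes has been debated. One branch of Friedmann (FLRW) cosmologies carries seven gravitational modes, at least one of which is a ghost~\cite{Gomes,HHK,BJK}, and seven is argued to be the maximum in~\cite{DHZ,Hei,BJK}. The Hamiltonian analysis of~\cite{HKQ} gave eight. This value has recently been confirmed, on a non-degenerate branch of phase space, by Hu and Liu~\cite{HL}, by Song, Chen and Gao as reported there, and in~\cite{Tilt}. A count does not tell how the modes propagate or what they do to a detector. Nor does a ghost by itself spoil the classical evolution, since a scalar field with the wrong kinetic sign still obeys a wave equation. For $f(T)$ gravity, propagation was studied through characteristics in~\cite{Ong}.

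Here we extend the analysis of~\cite{CC} from one background to generic ones, with the following results.
\begin{enumerate}
\item[(I)] The characteristic polynomial is $(k^2)^5\cS(k)$, with $\cS$ given in Eq.~\eqref{sextic}, whenever $\cS\not\equiv0$. The quantities entering $\cS$ can be prescribed freely at a point of an exact vacuum solution.
\item[(II)] The non-luminal waves have the strain~\eqref{strain}. Every tidal pattern, with every phase speed other than $0$ and $1$, occurs on backgrounds arbitrarily close to that of~\cite{CC}.
\item[(III)] At a generic point of a background, the linearized Cauchy problem is ill-posed in the sense of Hadamard on every spacelike slice if $\nabla\nabla Q$ is definite on $\ker dQ$. It is ill-posed on the slices $Q=\text{const}$ and all nearby ones if $dQ$ is timelike. In both cases the nonlinear equations admit no Lipschitz stability estimate, with any finite loss of derivatives.
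\end{enumerate}
The degree $16$ in (I) agrees with the known count of eight, which we do not claim as new. The supplemental material of~\cite{Tilt} contains a characteristic analysis that we have not been able to consult, so the polynomial in (I) may overlap with that work. The realization by exact solutions, (II) and (III) are new to our knowledge. Our tools are classical: the reduction of the Einstein equations with gauge source functions~\cite{FB,Fri}, the use of the Bianchi identity as a further equation~\cite{DeT}, weighted principal symbols~\cite{DN,SK}, and progressing waves with a complex phase~\cite{Lax,Lud,Miz}.

The paper is organized as follows. Sec.~\ref{geo} collects the geometric objects and Sec.~\ref{eqs} the field equations. These are linearized in Sec.~\ref{lin}. Wave solutions are built in Sec.~\ref{waves}, and their polarizations are found in Sec.~\ref{pol}. The instability is proved in Sec.~\ref{ill}, and Sec.~\ref{concl} contains the conclusions. Two existence proofs are given in the appendices.

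We use $\eta_{\mu\nu}=\mathrm{diag}(-1,1,1,1)$. The flat connection is $\Gamma$, with derivative $\nabla$. The symbols $D$, $\Box$, $R_{\mu\nu}$ and $G_{\mu\nu}$ refer to the Levi-Civita connection $\hat\Gamma$, and $k^2=g^{\mu\nu}k_\mu k_\nu$. We work in vacuum near a point $o$. The function $f$ and the backgrounds are real analytic, and $f'f''\neq0$ at the values of $Q$ considered.

\section{Geometric preliminaries}\label{geo}
The non-metricity is $Q_{\alpha\mu\nu}=\nabla_\alpha g_{\mu\nu}$, with traces $Q_\alpha=Q_{\alpha\mu}{}^{\mu}$ and $\widetilde Q^\alpha=Q_\mu{}^{\mu\alpha}$. The disformation, the superpotential and the non-metricity scalar are
\begin{align}
L^\alpha{}_{\mu\nu}&=\Gamma^\alpha{}_{\mu\nu}-\hat\Gamma^\alpha{}_{\mu\nu}=\tfrac12Q^\alpha{}_{\mu\nu}-Q_{(\mu}{}^\alpha{}_{\nu)}\ ,\\
P^\alpha{}_{\mu\nu}&=-\tfrac12L^\alpha{}_{\mu\nu}+\tfrac14B^\alpha g_{\mu\nu}-\tfrac14\delta^\alpha_{(\mu}Q_{\nu)}\ ,\label{P}\\
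Q&=Q_{\alpha\mu\nu}P^{\alpha\mu\nu}=R+D_\alpha B^\alpha\ ,\label{QR}
\end{align}
where $B^\alpha=Q^\alpha-\widetilde Q^\alpha=g^{\mu\nu}L^\alpha{}_{\mu\nu}-g^{\alpha\mu}L^\beta{}_{\beta\mu}$. We compute in affine coordinates of the background connection, so that $\partial$ can be read as $\nabla$ on tensors and densities. This puts no condition on the perturbation of the connection.

Let $\gd^{\mu\nu}=\sg\,g^{\mu\nu}$. Its divergence is
\begin{equation}\label{H}
H^\mu=\partial_\nu\gd^{\mu\nu}=-\sg\,g^{\alpha\beta}\hat\Gamma^\mu{}_{\alpha\beta}=\sg\,\bigl(\tfrac12Q^\mu-\widetilde Q^\mu\bigr)\ .
\end{equation}
To a covector $k$ we associate the covector
\begin{equation}\label{p}
\boxed{p_\beta(k)=\frac{\partial_\beta\gd^{\mu\nu}}{\sg}\,k_\mu k_\nu=\tfrac12k^2Q_\beta-Q_{\beta\mu\nu}k^\mu k^\nu=2k_\alpha k^\mu L^\alpha{}_{\mu\beta}-k^2L^\alpha{}_{\alpha\beta}}\ .
\end{equation}
Giving the four quadratic forms $p_\beta$ at a point is equivalent to giving $Q_{\alpha\mu\nu}$, or $L^\alpha{}_{\mu\nu}$, there. Contracting Eq.~\eqref{P} yields
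\begin{equation}\label{Pkk}
4P^\alpha{}_{\mu\nu}k_\alpha k^\mu=-p_\nu(k)+\frac{k\cdot H}{\sg}\,k_\nu\ .
\end{equation}

\section{Metric and connection equations}\label{eqs}
Since $f''\ne0$, the action $\int\sg f(Q)\,d^4x$ is equivalent to one with an auxiliary scalar $q$. Put $\varphi=f'(q)$ and $\varphi_\alpha=\partial_\alpha\varphi$. By Eq.~\eqref{QR}, up to a boundary term,
\begin{equation}
I=\int d^4x\,\sg\,\bigl[f(q)+\varphi\,(Q-q)\bigr]=\int d^4x\,\sg\,\bigl[\varphi R-\varphi_\alpha B^\alpha-q\varphi+f\bigr]\ .
\end{equation}
Varying $q$ gives $Q=q$. Varying the metric gives the usual equations
\begin{equation}\label{E}
E_{\mu\nu}\equiv\varphi\,G_{\mu\nu}+2\varphi_\alpha P^\alpha{}_{\mu\nu}+\tfrac12(q\varphi-f)\,g_{\mu\nu}=0\ ,
\end{equation}
whose trace-reversed form is
\begin{equation}\label{R}
\boxed{\cR_{\mu\nu}\equiv\varphi R_{\mu\nu}-\varphi_\alpha L^\alpha{}_{\mu\nu}+\varphi_{(\mu}L^\alpha{}_{\nu)\alpha}-\tfrac12(q\varphi-f)\,g_{\mu\nu}=0}\ .
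\end{equation}
By two applications of the Poincar\'e lemma, a variation that keeps the connection flat and symmetric is locally $\delta\Gamma^\alpha{}_{\mu\nu}=\partial_\mu\partial_\nu\zeta^\alpha$, which is the Lie derivative $\pounds_\zeta\Gamma$. It changes the action by $-\int\zeta^\beta\mathcal C_\beta\,d^4x$, so the connection equation is
\begin{equation}\label{C}
\mathcal C_\beta\equiv\partial_\mu\partial_\nu(\gd^{\mu\nu}\varphi_\beta)-\partial_\beta\partial_\mu(\gd^{\alpha\mu}\varphi_\alpha)=\partial_\mu\bigl(\varphi_\beta\,\partial_\nu\gd^{\mu\nu}-\varphi_\alpha\,\partial_\beta\gd^{\alpha\mu}\bigr)=0\ .
\end{equation}
Diffeomorphism invariance of $I$ gives the off-shell identity
\begin{equation}\label{noether}
2\sg\,D^\mu E_{\mu\beta}+\sg\,(Q-q)\,\varphi_\beta=\mathcal C_\beta\ .
\end{equation}
Thus Eq.~\eqref{C} follows from Eq.~\eqref{R} and $Q=q$.

\subsection{A reduced system}
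The ordinary principal symbol of Eq.~\eqref{R} with $q=Q$ is singular for every $k$. To obtain a useful symbol we enlarge the system. Write
\begin{equation}
v_\alpha=\partial_\alpha q\ ,\qquad m_{\alpha\beta}=\partial_\alpha\partial_\beta q\ ,\qquad\rho=f'''(q)/f''(q)\ .
\end{equation}
We regard $H^\mu$ as an independent field, measure the failure of Eq.~\eqref{H} by
\begin{equation}
z^\mu=(H^\mu-\partial_\nu\gd^{\mu\nu})/\sg\ ,
\end{equation}
and introduce two scalar densities $a$ and $b$. The \emph{reduced system} consists of $17$ equations for the $17$ unknowns $(g,H,q,a,b)$:
\begin{subequations}\label{red}
\begin{align}
\cR_{\mu\nu}-\varphi\,D_{(\mu}z_{\nu)}&=0\ ,\label{r1}\\
Q-q&=0\ ,\label{r2}\\
K_\beta\equiv v_\beta a-\partial_\beta b+2m_{\beta\mu}H^\mu-(m_{\alpha\mu}+\rho\,v_\alpha v_\mu)\,\partial_\beta\gd^{\alpha\mu}&=0\ ,\label{r3}\\
v_\mu H^\mu-b&=0\ ,\label{r4}\\
\partial_\mu H^\mu+\rho\,b-a&=0\ .\label{r5}
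\end{align}
\end{subequations}
Suppose that $z=0$ and that the last two equations hold. Expanding Eq.~\eqref{C} with $\partial_\alpha\varphi_\beta=f''(m_{\alpha\beta}+\rho v_\alpha v_\beta)$ and $v_\alpha\partial_\beta H^\alpha=\partial_\beta b-m_{\alpha\beta}H^\alpha$ gives $\mathcal C_\beta=f''K_\beta$. Hence \emph{the solutions of $f(Q)$ gravity are exactly the solutions of~\eqref{red} with $z=0$.}

For arbitrary fields, we insert $2D^\mu\bigl(D_{(\mu}z_{\beta)}-\tfrac12g_{\mu\beta}D\cdot z\bigr)=\Box z_\beta+R_{\beta\mu}z^\mu$ into Eq.~\eqref{noether} and find
\begin{equation}\label{prop}
\sg\,\varphi\,\Box z_\beta+(\mathcal Dz)_\beta=f''K_\beta+\mathcal N_\beta\ .
\end{equation}
Here $\mathcal D$ is a linear operator of first order. The term $\mathcal N_\beta$ is linear and homogeneous in the left-hand sides of Eqs.~\eqref{r1}, \eqref{r2}, \eqref{r4}, \eqref{r5} and their first derivatives. On solutions of~\eqref{red}, $z$ therefore obeys a homogeneous wave equation.

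\section{Linearized $f(Q)$ gravity on any background}\label{lin}
A general perturbation of a solution is $\delta g=h$, $\delta\Gamma=\pounds_\zeta\Gamma$. The pair $(\pounds_\zeta g,\pounds_\zeta\Gamma)$ solves the linearized equations, so these involve only the gauge-invariant tensor
\begin{equation}
\gamma_{\mu\nu}=h_{\mu\nu}-\pounds_\zeta g_{\mu\nu}\ .
\end{equation}
The vector $\zeta$ is fixed up to the $20$ constants of an affine vector field, which play no role for waves. We write the linearization of Eq.~\eqref{R}, with $q=Q$, as $\mathcal L\gamma=0$.

To linearize~\eqref{red}, we assign the weights~\cite{DN}
\begin{equation}\label{weights}
c=(2,1,3,1,2)\ \text{ to }\ (g,H,q,a,b)\ ,\qquad d=(0,1,1,1,0)\ \text{ to Eqs.~\eqref{r1}--\eqref{r5}}\ .
\end{equation}
An unknown of weight $c$ enters an equation of weight $d$ with at most $c-d$ derivatives. The symbol $\M(x,k)$ keeps the terms of exactly this order, with $\partial\to k$. By Eq.~\eqref{H}, the leading part of $R_{\mu\nu}-D_{(\mu}z_{\nu)}$ is $-\frac12g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}-g_{\alpha(\mu}\partial_{\nu)}H^\alpha/\sg$. With $y^\mu=\delta H^\mu/\sg$ and $\sigma=\delta q$, the rows of $\M$ are, up to non-zero factors independent of $k$,
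\begin{subequations}\label{sym}
\begin{gather}
k^2\gamma_{\mu\nu}+2k_{(\mu}y_{\nu)}\ ,\label{s1}\\
2P^{\alpha\mu\nu}k_\alpha\gamma_{\mu\nu}\ ,\label{s2}\\
\sg\,\bigl(2m_{\beta\mu}y^\mu-p_\beta\sigma\bigr)+v_\beta\,\delta a-k_\beta\bigl(\delta b+\Lambda(\gamma)\bigr)\ ,\label{s3}\\
v\cdot y\ ,\qquad k\cdot y\ ,\label{s4}
\end{gather}
\end{subequations}
where $\Lambda(\gamma)=(m_{\alpha\mu}+\rho v_\alpha v_\mu)\,\delta\gd^{\alpha\mu}$. On the background, $v=dQ$ and $m=\nabla\nabla Q$.

For $k^2\ne0$ we use the rows~\eqref{s1} to eliminate $\gamma_{\mu\nu}=-2k_{(\mu}y_{\nu)}/k^2$. This contributes $(k^2)^{10}$ to the determinant. By Eq.~\eqref{Pkk}, the row~\eqref{s2} becomes $p\cdot y/k^2$ plus a multiple of the row $k\cdot y$. A shift of $\delta b$ removes $\Lambda$. Up to a non-zero factor independent of $k$, we are left with
\begin{equation}\label{border}
\det\M\propto(k^2)^9\det\begin{pmatrix}2m&W\\ W^{T}&0\end{pmatrix}\ ,
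\end{equation}
where $W$ is the $4\times3$ matrix with columns $v,k,p$. With $\varepsilon$ the Levi-Civita tensor, define
\begin{equation}\label{sextic}
\boxed{w^\alpha(k)=\varepsilon^{\alpha\beta\gamma\delta}\,\partial_\beta Q\;k_\gamma\,p_\delta(k)\ ,\qquad\cS(k)=w^\alpha(k)\,w^\beta(k)\,\nabla_\alpha\nabla_\beta Q}\ .
\end{equation}
The vector $w$ is cubic in $k$ and is annihilated by $v$, $k$ and $p$. If these covectors are dependent, both $w$ and the determinant in~\eqref{border} vanish. Otherwise complete them to a cobasis of unit volume. The fourth vector of the dual basis is $\pm w$, and in this basis the determinant is $-2m(w,w)$. Therefore
\begin{equation}\label{detM}
\det\M\propto(k^2)^9\,\cS(k)\ .
\end{equation}
Only the restriction of $m$ to $\ker v$ enters $\cS$. It is the second fundamental form of the level set of $Q$ in affine coordinates. We call the background \emph{regular} at $o$ if $\cS\not\equiv0$ there.

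Four of the factors $k^2$ belong to $z$. To make this precise we use the determinant $\Det$ of Sato and Kashiwara~\cite{SK}. It assigns a homogeneous function of $(x,k)$ to each square matrix of analytic differential operators. It is multiplicative under products and direct sums, and it equals the determinant of any weighted symbol for which the latter is not identically zero.

Let $\mathcal A$ be the linearization of the $17$ expressions $\cR_{\mu\nu}$, $Q-q$, $z^\mu$, \eqref{r4} and~\eqref{r5}. The last seven determine $\delta q,\delta H,\delta b,\delta a$ algebraically, one after the other, so triangular operations give $\Det\mathcal A\propto\Det\mathcal L$. The linearization of~\eqref{red} arises from $\mathcal A$ in two triangular steps. The first replaces $\cR_{\mu\nu}$ by~\eqref{r1} and has determinant $1$. The second replaces $z_\beta$ by $K_\beta$ and, by Eq.~\eqref{prop}, has determinant proportional to $(k^2)^4$. On a regular background we conclude that
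\begin{equation}\label{main}
\boxed{\Det\mathcal L\propto(k^2)^5\,\cS(k)}\ .
\end{equation}

The background of~\cite{CC} is not regular, since $dQ=0$. No FLRW background is regular either, because isotropy forces $v\propto dt$ and $p(k)\in\mathrm{span}(dt,k)$, so that $w=0$.

\subsection{Regular vacuum backgrounds}\label{back}
We must still show that the field equations allow regular backgrounds. Call $(Q_{\alpha\mu\nu},v_\alpha,m_{\alpha\beta})$, taken at $o$ in a frame where $g=\eta$, the \emph{point data}. Appendix~\ref{appA} proves the following two statements.

\medskip
\noindent\emph{Existence. Any point data with $\cS\not\equiv0$, and with $f'f''\neq0$ at the corresponding value of $Q$, are attained by an analytic vacuum solution near $o$.}

\medskip
\noindent\emph{Approach to Minkowski spacetime. Let $f(0)=0$ and $f'(0)f''(0)\ne0$. For any point data with $\cS\not\equiv0$ and all small $\epsilon>0$, there is a vacuum solution $(g_\epsilon,\Gamma=0)$ with point data $(\epsilon Q_{\alpha\mu\nu},\epsilon^3v,\epsilon^4m)$. It is defined on a ball of radius proportional to $1/\epsilon$, and $g_\epsilon\to\eta$ with all derivatives, uniformly on compact sets.}

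\medskip
The sextic of $g_\epsilon$ at $o$ is $\epsilon^{12}\cS$. Its roots do not change as the Minkowski background is approached. Whenever we speak of backgrounds close to Minkowski spacetime, we mean these families, under these conditions on $f$.

\section{Wave solutions}\label{waves}
Let $t$ be an analytic function with $t(o)=0$ and timelike $n=dt$. We expand each perturbation $u$, of weight $c$, as
\begin{equation}\label{series}
u=\sum_{j\ge0}u_j(x)\,F_{j+c}\bigl(\vartheta(x)\bigr)\ ,\qquad F_j'=F_{j-1}\ ,\qquad k=d\vartheta\ .
\end{equation}
Geometric optics corresponds to $F_j(s)=e^{i\lambda s}/(i\lambda)^j$ with $\lambda\to\infty$. Let $A_j$ collect the $17$ amplitudes $u_j$, with $A_j=0$ for $j<0$. The linearization of~\eqref{red} becomes
\begin{equation}\label{rec}
\M_0A_j+\M_1A_{j-1}+\M_2A_{j-2}+\M_3A_{j-3}=0\ .
\end{equation}
Here $\M_0=\M(x,d\vartheta)$, each $\M_s$ is a differential operator of order at most $s$, and the first-order part of $\M_1$ is $(\partial\M/\partial k_\mu)\,\partial_\mu$.

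\subsection{Luminal waves}
Let $k$ be real with $k^2=0$ and $\cS(k)\ne0$, so that $v,k,p$ are independent. In the kernel of $\M$, the rows~\eqref{s1} give $y=0$. The rows~\eqref{s3} then give $\sigma=\delta a=0$ and fix $\delta b$. The row~\eqref{s2}, which is non-zero by Eq.~\eqref{Pkk}, leaves nine free components of $\gamma$.

At leading order, $\delta z=0$ means $k^\mu\gamma_{\mu\nu}=\frac12k_\nu\gamma^\mu{}_\mu$. As in GR, this makes $\gamma$ the sum of a transverse traceless (TT) part and a longitudinal part. With Eq.~\eqref{Pkk}, the admissible amplitudes are
\begin{equation}\label{lum}
\boxed{\gamma_{\mu\nu}=\gamma^{\rm TT}_{\mu\nu}+2k_{(\mu}\xi_{\nu)}\ ,\qquad\Bigl(p_\nu-\frac{k\cdot H}{\sg}\,k_\nu\Bigr)\xi^\nu=2P^{\alpha\mu\nu}k_\alpha\gamma^{\rm TT}_{\mu\nu}}\ .
\end{equation}
They form a space of dimension $2+4-1=5$.

For a null phase $\vartheta$, all five amplitudes, given on $t=0$, extend to formal solutions. Let $r$ and $\ell$ be bases of the right and left kernels of $\M$ on the null cone. Differentiating $\M r=0$ shows that $\ell(\partial_k\M)r$ vanishes in directions tangent to the cone. It is invertible in the transverse direction, because $\det\M$ vanishes to order exactly nine. So the solvability conditions of~\eqref{rec} are ordinary differential equations along the null rays, with nine free initial values at each order. Four of them can be used to cancel the corresponding coefficient of $\delta z$ on $t=0$. By Eq.~\eqref{prop} and induction on the order, that coefficient obeys a homogeneous transport equation, and so it vanishes everywhere.

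\subsection{Non-luminal waves}\label{nonlum}
Now let $k$ be a real or complex covector at $o$ with
\begin{equation}\label{simple}
k^2\ne0\ ,\qquad\cS(k)=0\ ,\qquad n_\mu\,\frac{\partial\cS}{\partial k_\mu}\ne0\ .
\end{equation}
Complete $t$ to coordinates $(t,\bm x)$ centred at $o$. The equation $\cS(x,d\vartheta)=0$ can be solved for $\partial_t\vartheta$. The Cauchy--Kovalevskaya theorem then gives an analytic phase with $\vartheta(o)=0$ and $d\vartheta(o)=k$, for any analytic value of $\vartheta$ on $t=0$ that is compatible with these conditions.

The last condition in~\eqref{simple} implies $w\ne0$. The elimination leading to~\eqref{border} shows that, in the kernel of $\M$, the vector $y$ is annihilated by $v,k,p$. The kernel is thus one-dimensional, and it is spanned by an amplitude with
\begin{equation}\label{ker}
\gamma_{\mu\nu}=2k_{(\mu}w_{\nu)}\ ,\qquad y=-k^2w\ ,\qquad\sigma=-2k^2\,\frac{m(w,w')}{p\cdot w'}\ .
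\end{equation}
Here $w'$ completes $w$ to a basis of $\ker v\cap\ker k$, and $\sigma$ is found by contracting~\eqref{s3} with $w'$.

Appendix~\ref{appB} solves~\eqref{rec} with $A_0$ equal to the amplitude~\eqref{ker} times a non-vanishing function $\alpha(x)$, and with $|A_j|\le C^{j+1}j!$ on a complex neighbourhood of $o$. The constraint holds automatically. Indeed, if $\delta z=\sum_jz_jF_{j+1}$, the linearized identity~\eqref{prop} expresses $k^2z_j$ linearly through $z_{j-1}$ and $z_{j-2}$, so every $z_j$ is zero.

To obtain exact solutions, fix an integer $J\ge6$ and set, for $\lambda\geq1$,
\begin{equation}
F_j(s)=\frac{e^{i\lambda s}}{(i\lambda)^j}\quad(j\le J)\ ,\qquad F_j(s)=\int_0^sF_{j-1}(s')\,ds'\quad(j>J)\ .
\end{equation}
Integration along the segment from $0$ to $s$ gives $|F_{J+l}(s)|\le\lambda^{-J}\max(1,|e^{i\lambda s}|)\,|s|^l/l!$. The series~\eqref{series} therefore converges normally where $C|\vartheta|<1$, and it can be differentiated term by term. We obtain exact solutions of $\mathcal L\gamma_\lambda=0$, holomorphic on a neighbourhood of $o$ that does not depend on $\lambda$:
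\begin{equation}\label{exact}
\boxed{(\gamma_\lambda)_{\mu\nu}=-2\lambda^{-2}\alpha\,k_{(\mu}w_{\nu)}\,e^{i\lambda\vartheta}+O\bigl(\lambda^{-3}\max(1,|e^{i\lambda\vartheta}|)\bigr)}\ .
\end{equation}
On a slightly smaller neighbourhood, each derivative costs at most one further power of $\lambda$.

\section{Geodesic deviation and polarizations}\label{pol}
Test masses follow metric geodesics~\cite{CC}. In their freely falling frame, a metric perturbation with leading term $e_{\mu\nu}F(\vartheta)$ adds to the acceleration of their separation $\chi^i$ the leading term
\begin{equation}\label{tidal}
\delta\ddot\chi^i=\tfrac12\,T_{ij}[e]\,F''\chi^j\ ,\qquad T_{ij}[e]=k_0^2\,e_{ij}-2k_0k_{(i}e_{j)0}+k_ik_j\,e_{00}\ .
\end{equation}
Tensors of the form $k_{(\mu}s_{\nu)}$, which we call longitudinal, have $T=0$. By Eq.~\eqref{lum}, the five luminal modes thus produce only the plus and cross patterns at leading order.

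The leading amplitude~\eqref{ker} of a non-luminal wave is longitudinal too, so its tidal field must be sought at a lower order. Write $O_j$ for a series that starts with $F_j$. We pass to the gauge
\begin{equation}
h=\gamma-\pounds_\zeta g\ ,\qquad\delta\Gamma=-\pounds_\zeta\Gamma\ ,\qquad\zeta=\alpha wF_3+\zeta_4F_4+\zeta_5F_5\ ,
\end{equation}
with $\zeta_4$ and $\zeta_5$ still to be chosen. Since $v\cdot w=k\cdot w=0$, in this gauge
\begin{equation}\label{orders}
h=O_3\ ,\qquad\varphi_\alpha\zeta^\alpha=O_4\ ,\qquad\partial_\alpha\zeta^\alpha=O_3\ ,\qquad\delta Q=\alpha\sigma F_3+O_4\ .
\end{equation}
The linearization of Eq.~\eqref{R} reads
\begin{multline}\label{linR}
\varphi\,\delta R_{\mu\nu}[h]-L^\alpha{}_{\mu\nu}\,\partial_\alpha\delta\varphi+L^\alpha{}_{\alpha(\mu}\partial_{\nu)}\delta\varphi\\
+\partial_\mu\partial_\nu(\varphi_\alpha\zeta^\alpha)-2\,\partial_\alpha\varphi_{(\mu}\,\partial_{\nu)}\zeta^\alpha-\varphi_{(\mu}\partial_{\nu)}\partial_\alpha\zeta^\alpha+\dots=0\ ,
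\end{multline}
where the dots stand for terms linear in $h$, $\partial h$, $\zeta$ and $\delta\varphi$. The symbol of $\delta R_{\mu\nu}$ is $-\frac12k^2h_{\mu\nu}$ plus a longitudinal tensor.

By Eq.~\eqref{orders}, only the first term of~\eqref{linR} contributes to the coefficient of $F_1$. Hence the coefficient of $F_3$ in $h$ is longitudinal, and we remove it with $\zeta_4$. Now $h=h^{(4)}F_4+O_5$, and the dots are $O_3$. In the coefficient of $F_2$, every term after the second is longitudinal. It follows that
\begin{equation}
\tfrac12\varphi\,k^2h^{(4)}_{\mu\nu}+f''\alpha\sigma\,k_\beta L^\beta{}_{\mu\nu}
\end{equation}
is longitudinal, and we make it zero with $\zeta_5$. The leading strain and tidal acceleration are
\begin{equation}\label{strain}
\boxed{h_{\mu\nu}\simeq\frac{2i}{\lambda}\,\frac{f''}{f'}\,\delta Q\;\frac{k_\alpha L^\alpha{}_{\mu\nu}}{k^2}\ ,\qquad\delta\ddot\chi^i\simeq-i\lambda\,\frac{f''}{f'}\,\frac{\delta Q}{k^2}\;T_{ij}\bigl[k_\alpha L^\alpha\bigr]\,\chi^j}\ .
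\end{equation}
The polarization is therefore set by the background disformation.

\medskip
\noindent\emph{Let $k$ be real with $k_0\ne0$, $\bm k\ne0$ and $k^2\ne0$, and let $e_{ij}\neq0$ be any symmetric matrix. There are vacuum backgrounds, arbitrarily close to Minkowski spacetime, that carry a wave whose covector at $o$ is $k$ and whose leading tidal matrix there is a non-zero multiple of $e_{ij}$.}

\medskip
To prove this, set $e_{0\mu}=0$ and choose $L$ with $k_\alpha L^\alpha{}_{\mu\nu}=e_{\mu\nu}$, so that $T_{ij}=k_0^2e_{ij}$. Adding $u^\alpha s_{\mu\nu}$ to $L$, with $k\cdot u=0$ and $s$ symmetric, preserves this condition and changes $L^\alpha{}_{\alpha\beta}$ arbitrarily. By Eq.~\eqref{p}, we can thus choose $p(k)$ and $v$ so that $n,k,v,p(k)$ form a basis. Then $n\cdot w\ne0$.

Let $\dot w=n_\mu\,\partial w/\partial k_\mu$. Differentiating $k\cdot w=0$ gives $k\cdot\dot w=-n\cdot w\ne0$, so $w,w',\dot w$ form a basis of $\ker v$. Choose $m$ with
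\begin{equation}
m(w,w)=0\ ,\qquad m(w,\dot w)=m(w,w')=1\ .
\end{equation}
Then~\eqref{simple} holds, and $\sigma\ne0$ by Eq.~\eqref{ker}. Sec.~\ref{back} supplies the backgrounds. In particular, pure breathing, pure longitudinal and pure vector waves all occur, both slower and faster than light.

\section{Complex frequencies and the Cauchy problem}\label{ill}
We call the point data \emph{generic} if
\begin{equation}\label{gen}
m|_{\ker v}\ \text{is non-degenerate}\ ,\qquad v\wedge p(v)\ne0\ ,\qquad\cS\ \text{is non-zero and has no repeated factor}\ .
\end{equation}
Each condition fails on an algebraic set, so generic data are open and dense as soon as one example exists. Take $v=dx^0$, $m_{ij}=\delta_{ij}$ and $\partial_1\gd^{00}=\partial_2\gd^{33}=1$, with all other components zero. Then $p=(0,k_0^2,k_3^2,0)$ and
\begin{equation}\label{ex}
\cS=k_3^6+k_0^4k_3^2+\bigl(k_1k_3^2-k_2k_0^2\bigr)^2\ .
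\end{equation}
The first two conditions clearly hold. On the line $k=(s,0,s,1)$ we have $\cS=1+s^4+s^6$, which has six distinct roots, so the third holds as well.

\subsection{Existence of complex roots}\label{roots}
\noindent\emph{Let the point data be generic, and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $m|_{\ker v}$ is definite, and $n$ is any timelike covector;
\item[(ii)] $v$ is timelike, and $n$ is equal or sufficiently close to $\pm v$.
\end{enumerate}
Then, for some real $k$, the polynomial $\omega\mapsto\cS(k+\omega n)$ has a simple non-real root.}

\medskip
We start with two consequences of the absence of repeated factors. First, by Gauss's lemma, $\cS$ remains square-free as a polynomial in the coordinate along $n$ over the field of rational functions of the other three coordinates. So, for almost every real $k$, all roots of $\cS(k+\omega n)$ are simple. Second, the components of $w$ have no common factor, since its square would divide $\cS$. Their common zeros have codimension at least two, and almost every real line $k+\mathbb Rn$ misses them.

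Let $n=v$. Then $w(k+\omega v)$ lies in the plane $\ker v\cap\ker k$ for all real $\omega$. It is quadratic in $\omega$, with leading coefficient $\varepsilon^{\alpha\beta\gamma\delta}v_\beta k_\gamma p_\delta(v)$, which is non-zero for almost every $k$. A non-degenerate form in three dimensions is definite on a non-empty open set of planes. We can therefore choose $k$ such that $m$ is definite on $\ker v\cap\ker k$ and all the exceptional sets above are avoided. Then $\cS(k+\omega v)$ is a quartic with simple roots, none of them real. Simple non-real roots persist under small changes of $n$. This proves (ii), and also (i) for $n$ parallel to $v$.

In the remaining case of (i), the real zeros of $\cS$ are those of $w$, so for almost every $k$ there is no real root. It is enough to exclude that $\cS(k+\omega n)$ is independent of $\omega$ for all $k$. If it were, definiteness would make the polynomial $w(k+\omega n)$ bounded in $\omega$, hence constant. The identity $(k+\omega n)\cdot w=0$ would then give $n\cdot w\equiv0$, so that $w^\alpha=c(k)\,\varepsilon^{\alpha\beta\gamma\delta}v_\beta k_\gamma n_\delta$. The last vector has two independent linear forms among its components, so $c$ would be a quadratic polynomial dividing all components of $w$. This contradiction completes the proof.

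\subsection{Hadamard instability}
Let $\omega$ be such a root. Since $\cS$ is real, we may take $\operatorname{Im}\omega=-\mu<0$. For timelike $n$ the equation $(k+\omega n)^2=0$ has only real roots, so $k+\omega n$ satisfies~\eqref{simple}. We apply Sec.~\ref{nonlum} with the initial phase
\begin{equation}
\vartheta|_{t=0}=k_ix^i+i|\bm x|^2\ .
\end{equation}
At real points $\operatorname{Im}\vartheta=|\bm x|^2-t\,\kappa(t,\bm x)$, with $\kappa$ analytic and $\kappa(o)=\mu$. Choose a small neighbourhood $\Omega$ of $o$ on which $\mu/2<\kappa<2\mu$. Then $|e^{i\lambda\vartheta}|\le1$ on
\begin{equation}
\Omega_-=\Omega\cap\bigl\{2\mu t\le|\bm x|^2\bigr\}\ ,
\end{equation}
while $|e^{i\lambda\vartheta}|\ge e^{\lambda\mu t/2}$ at the points $(t,\bm 0)$ with $t>0$. For every $N$, every small $t>0$ and large $\lambda$, Eq.~\eqref{exact} gives
\begin{equation}\label{had}
\boxed{\|\gamma_\lambda\|_{C^N(\Omega_-)}\le C_N\lambda^{N}\ ,\qquad|\gamma_\lambda(t,\bm 0)|\ge C^{-1}\lambda^{-2}e^{\lambda\mu t/2}}\ .
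\end{equation}
Multiplying by $e^{-\sqrt\lambda}$, we reach the main result.

\medskip
\noindent\emph{In cases (i) and (ii), there are exact solutions of the linearized vacuum equations on a fixed neighbourhood of $o$ that tend to zero on $\Omega_-$ with all their derivatives, while the gauge-invariant perturbation $\gamma$ diverges at $(t,\bm0)$ for every small $t>0$. The linearized Cauchy problem on the slice $t=0$ is ill-posed.}

\medskip
The region $\Omega_-$ contains the slice and its past. For a short time it also contains the wall of any small cylinder around the $t$-axis. The growth is therefore not fed through a spatial boundary. In case (ii) we may take $t=\pm(Q-Q(o))$. Then $m$ is non-degenerate on the plane spanned by $w$ and $w'$, so $m(w,w)=0$ forces $m(w,w')\ne0$. By Eq.~\eqref{ker}, the scalar $\delta Q$ diverges as well.

The effect is not an artefact of linearization. As shown at the end of Appendix~\ref{appA}, the real and imaginary parts of $\gamma_\lambda$ are tangent to curves of exact vacuum solutions $g_s$, with the same connection, on a neighbourhood independent of $\lambda$. Take $\Omega$ inside that neighbourhood. Suppose that, for some $C$, $N$ and small $t>0$, all exact solutions $g'$ near $g$ obeyed
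\begin{equation}\label{lip}
|g'-g|(t,\bm0)\le C\,\|g'-g\|_{C^N(\Omega_-)}\ .
\end{equation}
Setting $g'=g_s$, dividing by $s$ and letting $s\to0$ would contradict~\eqref{had}. \emph{No estimate of the form~\eqref{lip} holds in the nonlinear theory.}

The example~\eqref{ex} satisfies both (i) and (ii). For $\bm k=(0,0,k_3)$ it gives
\begin{equation}\label{rate}
k_0^4+k_3^4=0\ ,\qquad|\operatorname{Im}k_0|=|k_3|/\sqrt2\ ,
\end{equation}
for every $f$ and on every background $g_\epsilon$ of Sec.~\ref{back}. In the rescaled coordinates of Appendix~\ref{appA}, the reduced system and its solution are analytic in $\epsilon$ at $\epsilon=0$, so the constants in~\eqref{had} are uniform in $\epsilon$. The physical wave number is of order $\epsilon\lambda$. Taking first $\lambda$ large and then $\epsilon$ small, we obtain arbitrarily large amplification at wave numbers below any fixed ultraviolet cutoff.

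\subsection{Backgrounds with real frequencies}\label{real}
Genericity alone does not imply complex roots, so some hypothesis such as (i) or (ii) is needed in Sec.~\ref{roots}. Take $n=dx^0$, $v=dx^3$, $m|_{\ker v}=\mathrm{diag}(-1,9,-1)$ and $p=Y\,dx^2$ with $Y=4k_0^2-|\bm k|^2$. Then
\begin{equation}
\cS=Y^2\,(9k_0^2-k_1^2)\ ,
\end{equation}
and for $|\bm k|=1$ the two factors have no common root.

At a root of $Y$, the determinant of $m$ on $\ker v\cap\ker k$ has the sign of $-9k_0^2+k_1^2-9k_2^2$, which is negative. This plane thus has a real $m$-null basis $l_1,l_2$, and nearby $\cS$ is a non-vanishing multiple of $(p\cdot l_1)(p\cdot l_2)$. At a root of the other factor, $m$ is indefinite on $\ker v\cap\ker p$. With a null basis of that plane, $\cS$ is a non-vanishing multiple of $(k\cdot l_1)(k\cdot l_2)$.

These factorizations persist for nearby data, and each factor is real with only simple zeros in $k_0$. By compactness of the sphere $|\bm k|=1$, all six roots stay real on an open set of point data.

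\section{Discussion and Conclusions}\label{concl}
We have determined the dispersion relation and the polarizations of gravitational waves on regular vacuum backgrounds of $f(Q)$ gravity. The two tensor modes found in~\cite{CC} survive and remain luminal. They are accompanied by three luminal modes with no tidal effect at leading order, and by three modes governed by the sextic~\eqref{sextic}. The latter carry the strain~\eqref{strain} and can show any polarization. The agreement with GR on Minkowski spacetime is thus lost under arbitrarily small changes of the background.

The same three modes have complex frequencies on generic backgrounds whose level sets of $Q$ are spacelike or affinely convex. This obstruction is different from the ghost of~\cite{Gomes,BJK}. It needs no interaction between modes, and it destroys the continuous dependence on initial data already in the classical linear theory. No choice of $f$ with $f'f''\neq0$ removes it, because $f$ does not appear in $\cS$ and the point data are free. Timelike $dQ$ is the situation of a cosmology in which $Q$ varies more in time than in space.

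Our results are local and concern analytic vacuum backgrounds. For the nonlinear equations we have excluded Lipschitz dependence on the data, and we make no claim about weaker forms of continuity. We have not classified the waves on backgrounds with $\cS\equiv0$. Finally, real roots do not by themselves imply well-posedness, and the Cauchy problem on the backgrounds of Sec.~\ref{real} remains open.

\appendix
\section{Appendices}
\subsection{Construction of the backgrounds}\label{appA}
We use the Cauchy--Kovalevskaya theorem in its classical form. Suppose that an analytic system expresses $\partial_t^{c_A}u_A$, for each unknown $u_A$, through derivatives of the $u_B$ of total order at most $c_B$ and of order less than $c_B$ in $t$. Then analytic values of $\partial_t^ju_A$, $j<c_A$, on $t=0$ determine a unique local analytic solution.

Take point data with $\cS\not\equiv0$. After a Lorentz transformation, $\cS(dt)\ne0$ for the affine time $t=x^0$. Then $dt$, $v$ and $p(dt)$ are independent, and $w=w(dt)$ is a non-zero spatial vector. After a rotation, $w\propto\partial_1$ at $o$. Let $\Sigma=\{t=0\}$, and let a dot denote $\partial_t$.

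\emph{Evolution.} Differentiate Eqs.~\eqref{r2}--\eqref{r4} once in $t$ and keep Eqs.~\eqref{r1} and~\eqref{r5}. The coefficient matrix of $(\ddot g,\dot H,\partial_t^3q,\dot a,\ddot b)$ is $\M(x,dt)$, which is invertible by Eq.~\eqref{detM}. The theorem applies with the weights~\eqref{weights} and the data $(g,\dot g,H,q,\dot q,\ddot q,a,b,\dot b)$. The solution obeys~\eqref{red} if Eqs.~\eqref{r2}--\eqref{r4} hold on $\Sigma$.

If also $z=0$ on $\Sigma$, Eq.~\eqref{r1} gives $E^{0\mu}=\frac12\varphi\,g^{00}\dot z^\mu$ there. By Eq.~\eqref{prop} and uniqueness, $z$ then vanishes everywhere if and only if $E^{0\mu}=0$ on $\Sigma$. The constraints on the data are thus
\begin{equation}
z^\mu=0\ ,\qquad Q=q\ ,\qquad v\cdot H=b\ ,\qquad K_\beta=0\ ,\qquad E^{0\mu}=0\ .
\end{equation}

\emph{Algebraic constraints.} Changing $\dot g_{\mu\nu}$ by $2\delta^0_{(\mu}\xi_{\nu)}$ changes $\partial_\nu\gd^{\mu\nu}$ by $-\sg\,g^{00}\xi^\mu$. So $z=0$ determines $\dot g_{0\mu}$ from $H$, $g$, $\partial_ig$ and $\dot g_{ij}$. After this substitution, Eq.~\eqref{Pkk} shows that the gradient of $Q$ with respect to $H$ is a non-zero multiple of $p(dt)$ plus a multiple of $dt$. It is linearly independent of $v$. By the implicit function theorem, the equations $Q=q$ and $v\cdot H=b$ then determine two components of $H$.

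The equation $K_0=0$ determines $\dot b$. In the three expressions $K_j$, the unknowns $a$ and $\ddot q$ appear only through
\begin{equation}
v_j\,a-\sg\,p_j(dt)\,\ddot q\ .
\end{equation}
These two spatial covectors are independent and annihilate $w$. Hence $K_j=0$ determines $a$ and $\ddot q$, subject to the single condition $w^jK_j=0$, which contains neither of them.

\emph{Differential constraints.} The equations $E^{0\mu}=0$ and $w^jK_j=0$ remain. By the Gauss--Codazzi equations, the only second derivatives in $E^{0\mu}$ are $\partial_i\partial_jg_{\mu\nu}$ and $\partial_l\dot g_{ij}$. The eliminated quantities therefore enter all five equations undifferentiated. We take $g_{22}$ as an unknown of order two, and $\dot g_{22},\dot g_{12},\dot g_{13},b$ as unknowns of order one. At $o$, their highest $x^1$-derivatives appear only as follows:
\begin{equation}
\begin{gathered}
2G_{00}=-\partial_1^2g_{22}+\dots\ ,\qquad2G_{01}=-\partial_1\dot g_{22}+\dots\ ,\qquad2G_{02}=\partial_1\dot g_{12}+\dots\ ,\\
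2G_{03}=\partial_1\dot g_{13}+\dots\ ,\qquad w^jK_j=-w^1\partial_1b+\dots\ .
\end{gathered}
\end{equation}
The Cauchy--Kovalevskaya theorem thus applies on $\Sigma$ in the direction $x^1$.

The \emph{free data} are nine components of $g_{\mu\nu}$, three of $\dot g_{ij}$, two of $H^\mu$, and $q,\dot q$. These are $16$ functions of three variables, in agreement with the degree of~\eqref{main}. They are supplemented by the six initial values on $x^1=0$.

We choose the free data so that $g$, $\partial g$, $q=Q$, $v$, $m_{ij}$, $m_{0i}$ and $b=v\cdot H$ take the prescribed values at $o$. We choose $\partial_2b$ and $\partial_3b$ at $o$ so that $K_2=K_3=0$ holds with $a=0$ and $\ddot q=m_{00}$. Since $w\propto\partial_1$, these two equations determine $a$ and $\ddot q$ at $o$. So $m_{00}$ is attained too, and the first statement of Sec.~\ref{back} is proved.

\emph{Scaling.} Let $f(0)=0$ and $f_\epsilon(q)=\epsilon^{-2}f(\epsilon^2q)$. The reduced system and the constraints involve $f_\epsilon$ only through $f_\epsilon(q)$, $f'(\epsilon^2q)$ and $\epsilon^2\rho(\epsilon^2q)$. These are analytic in $(\epsilon,q)$ at $\epsilon=0$, and every matrix inverted above stays invertible there because $f'(0)\ne0$. Treating $\epsilon$ as one more independent variable, we obtain $\hat g(x,\epsilon)$, analytic near $(o,0)$, with the given point data. For $\epsilon\ne0$ it solves the $f_\epsilon$ theory. The metric
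\begin{equation}
(g_\epsilon)_{\mu\nu}(x)=\hat g_{\mu\nu}(\epsilon x,\epsilon)
\end{equation}
has $Q=\epsilon^2\hat Q$, and each term of Eq.~\eqref{R} scales by $\epsilon^2$. So $g_\epsilon$ solves the $f$ theory. Since $\hat g(o,\epsilon)=\eta$, the second statement follows.

\emph{Integration of linear solutions.} Let $\gamma$ be a real solution of $\mathcal L\gamma=0$ on a regular background, holomorphic on a given polydisc. Add $s$ times its linearized free data to the free data of $g$, and let $g_s$ be the resulting exact solution. In the majorant proof of the Cauchy--Kovalevskaya theorem, the domain of the solution depends on the data only through a polydisc and a bound on it. For $|s|$ small enough, depending on $\gamma$, the solutions $g_s$ are therefore defined on a neighbourhood that does not depend on $\gamma$, and they are analytic in $s$. The derivative $\partial_sg_s|_{s=0}$ solves the linearized equations and has the same free data as $\gamma$. Linearizing each step above shows that such a solution is unique. Hence $\partial_sg_s|_{s=0}=\gamma$.

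\subsection{Bounds on the wave amplitudes}\label{appB}
Under the conditions~\eqref{simple}, $\M_0$ has corank one near $o$. Its adjugate is $r\ell$, with holomorphic right and left null vectors $r$ and $\ell$. By Jacobi's formula,
\begin{equation}
\ell\,\M_1(\beta r)=V^\mu\partial_\mu\beta+\nu\beta\ ,\qquad V^\mu=\ell\,\frac{\partial\M}{\partial k_\mu}\,r=\frac{\partial\det\M}{\partial k_\mu}\ ,
\end{equation}
for any function $\beta$, where $\nu$ is holomorphic. Since $n\cdot V\ne0$, there are holomorphic coordinates $(\tau,X)$ centred at $o$ with $V=\partial_\tau$. We multiply $r$ by a non-vanishing solution of $\partial_\tau\beta+\nu\beta=0$, and $\ell$ by its inverse. This makes $\nu=0$.

Let $\mathsf N$ be a holomorphic matrix such that $\M_0\mathsf N$ is the identity on $\ker\ell$. Put $A_0=r$ and, for $j\ge1$, $A_j=\beta_jr+Z_j$ with
\begin{equation}\label{scheme}
\begin{aligned}
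Z_j&=-\mathsf N\bigl(\M_1A_{j-1}+\M_2A_{j-2}+\M_3A_{j-3}\bigr)\ ,\\
\beta_j&=-\int_0^\tau\ell\bigl(\M_1Z_j+\M_2A_{j-1}+\M_3A_{j-2}\bigr)\,d\tau'\ .
\end{aligned}
\end{equation}
The second line is the solvability condition of Eq.~\eqref{rec} at order $j+1$. Given that condition at order $j$, the first line solves Eq.~\eqref{rec}. For $j=1$ the condition is $\nu=0$.

We estimate the amplitudes with the norms of Nagumo~\cite{Nag}. Fix a small $R_0\le1$, put $\Delta=R_0-|\tau|-\max_i|X^i|$, and set
\begin{equation}
\|u\|_j=\sup_{\Delta>0}\frac{\Delta^j|u|}{j!}\ .
\end{equation}
Cauchy's estimate on a disc of radius $\Delta/(j+1)$, and integration along a segment, give
\begin{equation}
\|u\|_{j+1}\le\|u\|_j\ ,\qquad\|\partial u\|_{j+1}\le e\,\|u\|_j\ ,\qquad\Bigl\|\int_0^\tau u\,d\tau'\Bigr\|_j\le2\,\|u\|_{j+1}\ ,
\end{equation}
the last one for $j\ge1$. Hence $\|\M_su\|_{j+s}\le C_1\|u\|_j$, with $C_1$ independent of $j$.

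Let $\Theta_j$ be the largest of $\|A_{j-s}\|_{j-s}$ for $1\le s\le\min(3,j)$. In Eq.~\eqref{scheme}, both $\|Z_j\|_j$ and the norm $\|\cdot\|_{j+1}$ of the integrand are bounded by a fixed multiple of $\Theta_j$. Therefore $\|A_j\|_j\le C_2\Theta_j$, and by induction $\|A_j\|_j\le C_3^{\,j+1}$. On the neighbourhood $\Delta>R_0/2$ this is the bound $|A_j|\le C^{j+1}j!$ used in Sec.~\ref{nonlum}.

\end{document}
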